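# Exactly solvable one-tube model for the in-plane/out-of-plane effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the boost-invariant one-tube model for a weak tube on a Gaussian background of arbitrary eccentricity, at leading order in the speed of sound. We prove that a single tube produces the in-plane/out-of-plane effect in the two-particle correlation without any multiplicity fluctuation, and we give explicit momentum windows for it at late freeze-out. For tubes distributed like the background, the correlation is found in closed form. At early freeze-out a hard trigger then cannot show the effect, but it can show the reverse one.

## 1 Introduction

The one-tube model [1] explains the ridge in two-particle correlations by a single high-density tube near the edge of a smooth, boost-invariant background. In non-central collisions, the measured correlation also depends on the angle $\phi_s$ between the trigger and the event plane [2]. The away side has one peak for $\phi_s=0$ and two for $\phi_s=\pi/2$. Andrade, Grassi, Hama and Qian [3] found this in-plane/out-of-plane effect numerically, with one tube moving along a contour of an elliptic background.

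The analytic explanation given afterwards [4,5] postulates the flow harmonics of the tube. After mixed-event subtraction, all of its $\phi_s$ dependence is proportional to the variance of the background multiplicity. It therefore does not explain the calculation of [3], where the background is the same in every event. Luzum [6] traced the effect in ZYAM-subtracted data to an incomplete removal of the even harmonics, which does not apply to an exact mixed-event subtraction. The analytic treatments of hot spots in Gubser flow [7] are restricted to central collisions, and their non-central extensions [8] expand in the eccentricity. Responses around a non-central background have been computed numerically [9]. To our knowledge, the effect has not been derived from the equations of motion.

We give such a derivation in a solvable limit, without expanding in the eccentricity. The Gaussian background is classical [10]. Separable perturbations of self-similar expansions are also known [11], as are Hermite and cumulant expansions around a Gaussian [12]. The new results are the exact response of the spectrum and the theorems on the correlation that follow from it. Sec. 2 gives the hydrodynamic solution, Sec. 3 applies it to the one-tube model, and Sec. 4 states the conclusions and their limits.

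## 2 Hydrodynamic results

Consider a boost-invariant ideal fluid with $p=c_s^2\epsilon$, no net baryon density and no transverse velocity at $\tau_0$. It obeys
$$\partial_\tau(\tau s\gamma)+\nabla\cdot(\tau s\gamma\mathbf v)=0,\qquad \partial_\tau(T\gamma\mathbf v)+\nabla(T\gamma)=0,\qquad T\propto s^{c_s^2}.$$
Put $n=\tau s$, $t=c_s(\tau-\tau_0)$ and $\mathbf v=c_s\mathbf V$. At leading order in $c_s$,
$$\partial_tn+\nabla\cdot(n\mathbf V)=0,\qquad \partial_t\mathbf V+\nabla\left(\tfrac12V^2+\ln n\right)=0. \tag{1}$$

Hadrons decouple at a fixed time, with Boltzmann distributions and frozen abundances per unit entropy. The temperature $T_f$ is then uniform up to $O(c_s^2)$. At fixed $\mathbf k=c_s\mathbf p_T/T_f$, the terms we drop from the Cooper–Frye exponent are $O(c_s)$. Apart from an isotropic factor, the spectrum is
$$N(\mathbf k)=\int d^2x\;n\,e^{\mathbf k\cdot\mathbf V}. \tag{2}$$
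Eqs. (1) and (2), taken to first order in the strength of the tube, define the model. No further approximation is made unless a limit is stated.

The background has initial widths $a_x<a_y$, so $x$ is the in-plane direction. With $\xi_i=x_i/R_i(t)$, it is
$$n_0=\frac{e^{-|\xi|^2/2}}{2\pi R_xR_y},\qquad V_{0i}=u_i\xi_i,\qquad u_i=\dot R_i,\qquad \ddot R_i=\frac1{R_i}.$$
Integration gives
$$R_i=a_ie^{u_i^2/2},\qquad t=a_i\int_0^{u_i}e^{y^2/2}dy. \tag{3}$$
Hence $u_x>u_y$ and $t\le R_iu_i$, and $u_x^2-u_y^2\to2\ln(a_y/a_x)$ as $t\to\infty$. The background spectrum is $N_0=e^{|\mathbf q|^2/2}$, where $q_i=k_iu_i$.

The tube adds to the initial $n$ a circular Gaussian of integral $\alpha$, width $\sigma<a_x$ and centre $\mathbf x^t$. We define
$$b_i=1-\sigma^2/a_i^2,\qquad \zeta_i=x_i^t/(a_i\sqrt{b_i}).$$
Note that $b_x<b_y$ when $\sigma>0$. Below, $\mathrm{He}_m$ are the probabilists' Hermite polynomials and $M$ is Kummer's function [13].

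**Result 1.** *For any eccentricity and any time, $N=N_0(1+\alpha G)$ with*
$$G=\sum_{l,m\ge0}\rho_{lm}\,\mathrm{He}_l(\zeta_x)\,\mathrm{He}_m(\zeta_y)\,\frac{(\sqrt{b_x}\,q_x)^l(\sqrt{b_y}\,q_y)^m}{l!\,m!}, \tag{4}$$
$$\rho_{lm}=\dot f-\left(\frac l{R_xu_x}+\frac m{R_yu_y}\right)f,\qquad \ddot f+\left(\frac l{R_x^2}+\frac m{R_y^2}\right)f=0, \tag{5}$$
*where $f(0)=0$ and $\dot f(0)=1$. The coefficients satisfy $|\rho_{lm}|\le1+l+m$. On the axes, $\rho_{m0}=\rho_m(u_x)$ and $\rho_{0m}=\rho_m(u_y)$, with*
$$\rho_m(u)=(1-m)\,M\!\left(\tfrac m2,\tfrac32,-\tfrac{u^2}2\right). \tag{6}$$

*Proof.* Write $n=n_0(1+\delta)$ and $\mathbf V=\mathbf V_0+\nabla\chi$. With time derivatives taken at fixed $\xi$, Eq. (1) linearizes to
$$\dot\chi=-\delta,\qquad \dot\delta=-\sum_iR_i^{-2}\left(\partial_{\xi_i}^2-\xi_i\partial_{\xi_i}\right)\chi .$$
The product $E=\mathrm{He}_l(\xi_x)\mathrm{He}_m(\xi_y)$ is an eigenfunction of the two operators in the sum, with eigenvalues $-l$ and $-m$. So a mode of unit initial amplitude evolves as $\delta=\dot fE$, $\chi=-fE$.

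This mode adds $\int d^2x\,n_0e^{\mathbf q\cdot\xi}(\delta+\mathbf k\cdot\nabla\chi)$ to Eq. (2). The Gaussian average of $\mathrm{He}_m(\xi)e^{q\xi}$ is $q^me^{q^2/2}$, and $\mathrm{He}_m'=m\,\mathrm{He}_{m-1}$. The contribution is therefore $N_0\rho_{lm}q_x^lq_y^m$. By Mehler's formula, the amplitude of $E$ in the tube is $\alpha\, b_x^{l/2}b_y^{m/2}\mathrm{He}_l(\zeta_x)\mathrm{He}_m(\zeta_y)/(l!\,m!)$. This gives Eq. (4).

The frequency $\Omega$ of the oscillator in Eq. (5) never increases, so $\dot f^2+\Omega^2f^2\le1$. Thus $|\dot f|\le1$ and $|f|\le t\le R_iu_i$. This proves the bound, and with it the convergence of Eq. (4).

On an axis, use $u$ as the time variable and put $f=aF_m(u)$. Then $F_m''-uF_m'+mF_m=0$, so $F_m=uM(\frac{1-m}2,\frac32,\frac{u^2}2)$ and
$$\rho_m=e^{-u^2/2}\left(F_m'-mF_m/u\right)=e^{-u^2/2}F_m''/u .$$
Differentiating the equation for $F_m$ twice shows that $F_m''=(1-m)F_{m-2}$. Kummer's transformation then gives Eq. (6). ∎

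The values $\rho_0=1$ and $\rho_1=0$ express the conservation of entropy and momentum. Kummer's transformation shows that $\rho_2<0$ at all times, and that $\rho_3=-2e^{-u^2/2}$. These negative signs are the shadow of the tube: on a round background, it depletes soft particles in its own direction.

For a momentum along the axis $i$, Eq. (4) becomes $G=g_{u_i}(k\sqrt{b_i},\zeta_i)$, where
$$g_u(\kappa,z)=\sum_m\rho_m(u)\,\mathrm{He}_m(z)\,\frac{(\kappa u)^m}{m!}.$$

**Result 2.** *As $u\to\infty$, uniformly for bounded $z$,*
$$g_u\to\frac1{\sqrt{1-\kappa^2}}\exp\left[-\frac{\kappa^2z^2}{2(1-\kappa^2)}\right]\qquad(0<\kappa<1), \tag{7}$$
$$g_u\sim\frac{\kappa^{3/2}}{2\sqrt{\kappa-1}}\exp\left[-\frac{u^2(\kappa-1)^2}2+uz\sqrt{\kappa(\kappa-1)}-\frac{z^2}{8(\kappa-1)}\right]\qquad(\kappa>1). \tag{8}$$

*Proof.* The inverse Laplace representation of $M$, along a line $\mathrm{Re}\,\lambda>0$, is
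$$M\!\left(\tfrac m2,\tfrac32,-\tfrac{u^2}2\right)=\frac{\sqrt{\pi/2}}u\int\frac{d\lambda}{2\pi i}\,e^{u^2\lambda/2}\lambda^{-3/2}\left(\frac\lambda{1+\lambda}\right)^{m/2}.$$
On this line $|\lambda/(1+\lambda)|<1$, so we may sum over $m$ under the integral. With $Q=\kappa u\sqrt{\lambda/(1+\lambda)}$ and $\psi=\lambda-\kappa^2\lambda/(1+\lambda)$,
$$g_u=\frac{\sqrt{\pi/2}}u\int\frac{d\lambda}{2\pi i}\,\lambda^{-3/2}(1+Q^2-Qz)\,e^{Qz+u^2\psi/2}.$$

For $\kappa<1$, choose $0<d<1-\kappa^2$ and put $\mu=1-\kappa^2/(1-d)>0$. Shift the line to $\mathrm{Re}\,\lambda=-d$, leaving a loop around the cut $[-d,0]$. On the shifted line $\mathrm{Re}\,\psi\le-\mu d$ and $Q=O(u)$, so its contribution is exponentially small.

On the loop, set $\lambda=2v/u^2$. Along the cut, $Q$ is imaginary and $u^2\psi/2\le-\mu|v|$. Dominated convergence gives
$$g_u\to\frac{\sqrt\pi}2\oint\frac{dv}{2\pi i}\,e^vv^{-3/2}(1-2v\partial_v)\,e^{\kappa z\sqrt{2v}-\kappa^2v}=\frac1{\sqrt\pi}\int_0^\infty\frac{dy}{\sqrt y}\,e^{-(1-\kappa^2)y}\cos(\kappa z\sqrt{2y}).$$
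In the last step we integrated by parts and collapsed the loop onto the cut. The remaining Gaussian integral is Eq. (7).

For $\kappa>1$, take $\lambda=\kappa-1+iy/u$. On this line,
$$\tfrac12u^2\left[\mathrm{Re}\,\psi+(\kappa-1)^2\right]=-\frac{\kappa y^2}{2(\kappa^2+y^2/u^2)},$$
and $Q$ differs from $Q_0=u\sqrt{\kappa(\kappa-1)}$ by $O(\min(|y|,u))$. So the range $|y|>u$ is negligible, and dominated convergence applies to the rest. At fixed $y$,
$$\tfrac12u^2\left[\psi+(\kappa-1)^2\right]\to-\frac{y^2}{2\kappa},\qquad Q-Q_0\to\frac{iy}{2\sqrt{\kappa(\kappa-1)}},\qquad \frac{1+Q^2-Qz}{Q_0^2}\to1 .$$
Integration over $y$ gives Eq. (8). ∎

The threshold has a simple interpretation. In the coordinate $\xi$, sound travels a distance $\int dt/R=u$, while particles of momentum $k$ come mostly from $\xi=ku$. Below the threshold they come from inside the sound horizon, and the excess is largest for a tube at right angles to them. Above it, the excess is largest for a tube that points towards them.

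## 3 One-tube model

Let $\mathbf k$ be the trigger, at angle $\phi_s$, and $\mathbf k'$ the associated particle, at angle $\phi_s+\Delta\phi$. After mixed-event subtraction, the correlation per trigger is, to order $\alpha^2$,
$$C=\frac{\langle N(\mathbf k)N(\mathbf k')\rangle-\langle N(\mathbf k)\rangle\langle N(\mathbf k')\rangle}{\langle N(\mathbf k)\rangle}=\alpha^2N_0(\mathbf k')\,\mathrm{Cov}\big(G(\mathbf k),G(\mathbf k')\big). \tag{9}$$
The average is over the position of the tube.

Angles are measured from the $x$ axis. For $\phi_s=0$ or $\pi/2$, using the event plane instead changes nothing at this order. Its $O(\alpha)$ tilt is odd under reflection in the trigger axis, whereas $G(\mathbf k)$ is even, and $N_0$ is stationary at the trigger angle.

We first place the tube on a contour of the background, as in [3], so that $\mathbf x^t=r(a_x\cos\theta,\,a_y\sin\theta)$. The angle $\theta$ may have any positive continuous density that is symmetric under reflection in both axes.

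**Result 3.** *Let $\sigma>0$ and $r>0$, and suppose that*
$$1/b_y<k^2<1/b_x .$$
*For every sufficiently late freeze-out and all sufficiently small $k'$ (depending on the time), the correlation has exactly two maxima. They lie at $\Delta\phi=0$ and $\pi$ for an in-plane trigger, and at $\Delta\phi=\pm\pi/2+O(k')$ for an out-of-plane trigger.*

*Proof.* Expand Eq. (4) to second order in $k'$. The linear terms vanish because $\rho_1=0$. The term with $l=m=1$ drops out of the covariance by reflection symmetry. Let $A_i=|\rho_2(u_i)|u_i^2$. For a trigger along the axis $i$, with $j$ the other axis,
$$C=-\tfrac12\alpha^2r^2k'^2\,\Gamma_i\left(A_i\cos^2\Delta\phi-A_j\sin^2\Delta\phi\right)+O(k'^3),$$
where $\Gamma_x=\mathrm{Cov}(G(\mathbf k),\cos^2\theta)$ and $\Gamma_y=\mathrm{Cov}(G(\mathbf k),\sin^2\theta)$.

In plane, $\kappa=k\sqrt{b_x}<1$. By Eq. (7), $G$ tends to a strictly decreasing function of $\cos^2\theta$, so $\Gamma_x<0$.

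Out of plane, $\kappa=k\sqrt{b_y}>1$. By Eq. (8), $G$ is positive and concentrates at $\sin\theta=1$. There $\sin^2\theta$ exceeds its mean, so $\Gamma_y>0$.

Up to a constant, the leading term is thus a positive multiple of $\cos2\Delta\phi$ in plane and of $-\cos2\Delta\phi$ out of plane. Its extrema are nondegenerate, and the remainder is $O(k'^3)$ together with two derivatives, so they persist. Evenness in $\Delta\phi$ keeps the in-plane maxima exactly at $0$ and $\pi$. ∎

These are the positions of the main peaks found in [3]. Here they arise with the same background and the same total entropy in every event.

To obtain the whole shape at any associated momentum, we now draw the tube like any of the sources that make up the background, as in independent-source models [14]. That is, $\zeta_x$ and $\zeta_y$ are independent standard normal variables, so the averaged tube has the profile of the background. By the orthogonality of the Hermite polynomials,
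$$C=\alpha^2N_0(\mathbf k')\left[\Lambda+\sum_{(l,m)\ne(0,0)}\rho_{lm}^2\,\frac{(b_xq_xq_x')^l\,(b_yq_yq_y')^m}{l!\,m!}\right], \tag{10}$$
with $\Lambda=0$. This holds for every trigger angle.

The constant $\Lambda$ allows a comparison with [4]. For several tubes with random strengths $\alpha_j$ and independent positions, the same calculation replaces $\alpha^2$ by $\langle\sum\alpha_j^2\rangle$ and gives $\Lambda=\mathrm{Var}(\sum\alpha_j)/\langle\sum\alpha_j^2\rangle$. This is the multiplicity term of [4]. A Poisson number of tubes has $\Lambda=1$.

For a trigger on an axis, only the coefficients (6) enter. Define
$$c=-\cos\Delta\phi,\qquad \beta=\tfrac12k'^2(u_x^2-u_y^2),\qquad Z_i=b_i\,kk'\,u_i^2,\qquad H_u(Z)=\sum_{m\ge0}\rho_m(u)^2\frac{(-Z)^m}{m!}.$$
Up to positive factors independent of $\Delta\phi$, the in-plane and out-of-plane correlations are then
$$S_x(c)=e^{\beta c^2}\left[H_{u_x}(Z_xc)-1+\Lambda\right],\qquad S_y(c)=e^{-\beta c^2}\left[H_{u_y}(Z_yc)-1+\Lambda\right]. \tag{11}$$

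The away side is $0\le c\le1$. We call it *single* if $S$ is strictly increasing there, so that its only peak is at $\Delta\phi=\pi$. We call it *split* if its maximum is not at $c=1$, so that it is attained at a symmetric pair of angles. Its shape is controlled by the following identity.

**Result 4.** *Let $\mathbf e$ be a unit vector in $\mathbb R^3$ and let $\mathbf g_1,\mathbf g_2$ be independent standard Gaussian vectors. Put $Y=|\mathbf e+\mathbf g_1/u|\,|\mathbf e+\mathbf g_2/u|$. Then for $w>0$,*
$$h_u(w)\equiv H_u(u^2w)=\left\langle\frac{\Theta(Y-w)}{\sqrt{1-w^2/Y^2}}\right\rangle, \tag{12}$$
*where $\Theta$ is the step function. As $u\to\infty$, $h_u'(w)/w\to(1-w^2)^{-3/2}$ uniformly on $0<w\le w_0$ for any $w_0<1$. Also, $h_u\to0$ uniformly on $w\ge w_2$ for any $w_2>1$.*

*Proof.* Eq. (6) extends to an entire function $\rho_\nu$ of its index. Bounding the series for $M$ term by term shows that it is $O(e^{K\sqrt{|\nu|}})$ for some $K$. Therefore
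$$H_u(Z)=\int_{\mathrm{Re}\,\nu=1}\frac{d\nu}{2\pi i}\,\Gamma(\nu)\,\rho_{-\nu}^2\,Z^{-\nu},$$
since closing the contour to the left returns the series.

The variable $X=|\mathbf e+\mathbf g_1/u|$ has the noncentral chi moments
$$\langle X^\nu\rangle=u^{-\nu}2^{\nu/2}\,\frac{\Gamma(\frac{3+\nu}2)}{\Gamma(\frac32)}\,M\!\left(-\tfrac\nu2,\tfrac32,-\tfrac{u^2}2\right).$$
By the duplication formula, the Mellin transform in $Z=u^2w$ of the right side of Eq. (12) is
$$u^{2\nu}\langle X^\nu\rangle^2\,\frac{\sqrt\pi\,\Gamma(\frac\nu2)}{2\,\Gamma(\frac{1+\nu}2)}=\Gamma(\nu)\,\rho_{-\nu}^2 .$$
Mellin inversion gives Eq. (12).

For the limits, note that $X$ has the density
$$\varphi(X)=\frac{uX}{\sqrt{2\pi}}\,e^{-u^2(X-1)^2/2}\left(1-e^{-2u^2X}\right),$$
and $Y$ has the density $P(Y)=\int\varphi(X)\varphi(Y/X)\,dX/X$. At least one of $X$ and $Y/X$ lies at a distance $|1-\sqrt Y|$ or more from 1. We use half of the Gaussian exponent for this fact and the other half for the integration. For $u\ge1$ this gives
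$$P+Y|P'|\le\mathrm{const}\cdot u^8\,Y^2\,(1+|\ln Y|)\,e^{-u^2(1-\sqrt Y)^2/4}. \tag{13}$$

Eq. (12) can be written as $h_u(w)=\int_0^\infty P(\sqrt{w^2+y^2})\,dy$. So Eq. (13) gives the limit for $w\ge w_2$.

For $w\le w_0$, choose $w_1\in(w_0,1)$ and split at $Y=w_1$ the integral
$$\frac{h_u'(w)}w=\int_w^\infty\frac{P'(Y)\,dY}{\sqrt{Y^2-w^2}} .$$
By Eq. (13), the lower part is at most an exponentially small factor times $\int_0^1(1+|\ln y|)\,dy$. After an integration by parts, the upper part is
$$-\frac{P(w_1)}{\sqrt{w_1^2-w^2}}+\left\langle\frac{Y\,\Theta(Y-w_1)}{(Y^2-w^2)^{3/2}}\right\rangle .$$
This tends uniformly to $(1-w^2)^{-3/2}$, because $P(w_1)\to0$ and $Y\to1$ in probability. ∎

**Result 5.** *Let $a_x<a_y$. Parts (a) and (b) hold for every $\Lambda\ge0$, including a single tube of fixed strength.*

*(a) Any freeze-out time. For each sufficiently small value of $kk'$, the in-plane correlation is single. The out-of-plane correlation is split once $k'$ is large enough that*
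$$2\beta\left[H_{u_y}(Z_y)-1+\Lambda\right]>Z_yH_{u_y}'(Z_y).$$

*(b) Late freeze-out. Let $\sigma>0$, let the ratio $k'/k$ be arbitrary, and suppose that*
$$1/b_y<kk'<1/b_x . \tag{14}$$
*For all sufficiently late times, the in-plane correlation is single and the out-of-plane one is split. The two humps tend to*
$$\Delta\phi=\pi\pm\arccos\frac1{b_ykk'} .$$
*For $kk'>1/b_x$ both correlations are split, and the humps are farther apart out of plane.*

*(c) Early freeze-out. Take the limit $t\to0$ at fixed $kt$ and $k't$. Let $\Lambda=0$ and*
$$k'/k\le1-\sigma^2/a_x^2-\sigma^2/a_y^2 .$$
*Then the combination "single in plane, split out of plane" never occurs. The reverse combination occurs when $Z_x+Z_y=2$.*

*Proof.* With the upper sign for $i=x$ and with $Z=Z_ic$, the sign of $S_i'(c)$ is that of
$$D_i(c)=ZH_{u_i}'(Z)\pm2\beta c^2\left[H_{u_i}(Z)-1+\Lambda\right]. \tag{15}$$

(a) We have $H_u=1+\rho_2^2Z^2/2+\dots$ with $\rho_2\ne0$. For small $kk'$, both $H'$ and $H-1$ are therefore positive for $0<c\le1$, and so $D_x>0$. The stated inequality is $D_y(1)<0$. It holds for large $k'$, because $\beta$ grows without bound while $Z_y$ stays fixed.

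(b) The argument of $h_u$ is $w=b_ikk'c$. If $b_xkk'<1$, Result 4 gives $h_u'>0$ on the whole in-plane away side, so $D_x>0$.

Now suppose $b_ikk'>1$. Since $h_u(0)=1$, Result 4 gives $h_u\to(1-w^2)^{-1/2}$ for $w<1$ and $h_u\to0$ for $w>1$. Also, $\beta$ stays bounded as $t\to\infty$. So for each $\varepsilon>0$, $S_i$ stays bounded on $|w-1|\ge\varepsilon$, while its limit at a point just below $w=1$ can be made as large as we like. The maximum therefore converges to $w=1$, which is the point $c=1/(b_ikk')<1$.

(c) In this limit $u_i\simeq t/a_i$ and $\rho_m\to1-m$. Hence
$$H_0=e^{-Z}(1+Z+Z^2),\qquad ZH_0'=Z^2(1-Z)e^{-Z}.$$
The inequality $e^Z>1+Z+Z^2/2$ gives $2(H_0-1)<Z^2e^{-Z}$. Inserting this in Eq. (15),
$$D_x(1)<Z_x^2e^{-Z_x}(1+\beta-Z_x),\qquad D_y(c)>Z^2e^{-Z}(1-\beta-Z_y).$$
Thus the in-plane correlation is split if $Z_x\ge1+\beta$, and the out-of-plane one is single if $Z_y\le1-\beta$. Moreover,
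$$Z_x-Z_y=2\beta\,\frac k{k'}\left(1-\frac{\sigma^2}{a_x^2}-\frac{\sigma^2}{a_y^2}\right)\ge2\beta .$$
So at least one of the two conditions holds, and both hold when $Z_x+Z_y=2$. ∎

For a hard trigger, then, the initial pressure gradients alone cannot produce the effect. The tube must have time to expand. Multiplicity fluctuations remove this restriction. At early times and small eccentricity ($a_x\simeq a_y\simeq a$), expand Eq. (15) around $Z=1$. A window with $D_x(1)>0>D_y(1)$ opens when
$$2(3-e+e\Lambda)\,\frac{k'}k>1-\frac{2\sigma^2}{a^2},$$
where $e$ is Euler's number. For a narrow tube this requires $k'/k>1.78$ if $\Lambda=0$, but only $k'/k>1/6$ if $\Lambda=1$.

The effect with $\Lambda=0$ and a hard trigger is not confined to asymptotic times. Take $u_x^2=2.4$ and $u_y^2=1.8$, so that the widths have grown by factors of 3.3 and 2.5. Eq. (3) then gives $a_y^2/a_x^2=1.73$, close to the value 1.74 of [3]. Take also $\sigma^2=0.14\,a_x^2$ and $k/k'=2.5$, which mimic the tube size and the momentum cuts of [3]. For $kk'=1.05$ we have $\beta=0.126$, $Z_x=2.1672$ and $Z_y=1.7371$.

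The values $M_m=\rho_m/(1-m)$ follow from $M_0=1$, $M_2=t/(Ru)$, $M_3=e^{-u^2/2}$ and the contiguous relation
$$mM_{m+2}=(2m-3-u^2)M_m-(m-3)M_{m-2}.$$

| $m$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $-\rho_m(u_x)$ | .4810 | .6024 | .4899 | .2410 | −.0706 | −.3903 | −.6802 | −.9148 | −1.079 | −1.167 | −1.178 |
| $-\rho_m(u_y)$ | .5700 | .8131 | .8160 | .6505 | .3756 | .0390 | −.3211 | −.6750 | −1.000 | −1.281 | −1.505 |

Summing $D_i(1)=\sum_{m\ge2}(m\pm2\beta)\rho_m^2(-Z_i)^m/m!$ through $m=12$ gives $+0.023$ in plane and $-0.017$ out of plane. By $|\rho_m|\le m+1$, the remainders are below $0.013$ and $0.001$, respectively. So $\Delta\phi=\pi$ is a peak in plane and a dip out of plane, although the dip is shallow.

Finally, consider intermediate trigger angles. At fixed $L=l+m$, the coefficients in Eq. (5) are averages of their values on the two axes, with weights $l/L$ and $m/L$. To first order in the eccentricity, therefore,
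$$\rho_{lm}^2=\frac{l\,\rho_L(u_x)^2+m\,\rho_L(u_y)^2}L .$$
With $z_i=b_iq_iq_i'$ and $z=z_x+z_y$, the sum in Eq. (10) becomes
$$\frac{z_xH_{u_x}(-z)+z_yH_{u_y}(-z)}z-1 .$$
The first-order part of $C$ then depends on $\phi_s$ only linearly, through $\cos(2\phi_s+\Delta\phi)$ and $\cos(2\phi_s+2\Delta\phi)$. After symmetrization in $\Delta\phi$,
$$C(\phi_s)=\cos^2\phi_s\;C(0)+\sin^2\phi_s\;C(\pi/2).$$
To this order, whenever the curvatures at $\Delta\phi=\pi$ have opposite signs on the two axes, the peak turns into a dip at exactly one trigger angle.

## 4 Conclusion

In a solvable limit of the one-tube model, we have derived the in-plane/out-of-plane effect from the equations of motion, for arbitrary eccentricity. The numerical observation of [3] becomes a theorem in this limit, with explicit momentum windows and peak positions. The multiplicity fluctuations invoked in [4] favour the effect, but they are not necessary. Without them, and for a hard trigger, the order of the two transitions depends on the dynamics. It is reversed at early freeze-out and agrees with the observed one at late freeze-out.

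The results hold at leading order in $c_s$, for a Gaussian background and freeze-out at a fixed time. They are linear in the strength of the tube, whereas the tube of [3] is not weak. The late-time windows close for a point-like tube, and the out-of-plane signal in Result 3 decreases with time according to Eq. (8). Corrections in $c_s$ will matter at RHIC momenta, so we make no quantitative comparison with data. A proof for the fully relativistic, nonlinear model remains open.
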